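\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem*{keylemma}{Key lemma}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large\bf Hodge--de Rham theory with degenerating coefficients\\ on arbitrary polyhedral cones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
El Zein described the weight filtration on the logarithmic complex of a polarised variation of Hodge structure by means of chains of faces of an orthant. We prove the purity theorem, the decomposition theorem, and the equality of the weight and monodromy filtrations on nearby cycles, for every nilpotent orbit on every pointed convex polyhedral cone. The cone need not be simplicial or rational, so there is in general no variety on which to use Hodge modules. The results contain both the purity theorem of Cattani--Kaplan--Schmid and Kashiwara--Kawai and Karu's inequalities for non-rational polytopes. They also correct El Zein's formula for the graded pieces.
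\end{abstract}

\section{Introduction}

Near a point of a normal crossing divisor, a polarised variation of Hodge structure (VHS) with unipotent monodromy is governed by a nilpotent orbit $L$ on the orthant $\R^n_{\ge0}$. Building on a formula of Kashiwara and Kawai \cite{KK1}, El Zein \cite{E} defined a weight filtration $\cW$ on a combinatorial model of the logarithmic complex. His main result, the purity theorem, asserts that certain complexes $C_rL$ have cohomology in one degree only. From it he derives the decomposition of $\Gr^{\cW}$ into intersection complexes and the monodromy theorem for nearby cycles. We prove these statements under the following hypothesis.

\medskip\noindent\emph{Hypothesis 1.} $V$ is a real vector space of dimension $n\geq1$, and $\sigma\subset V$ is a convex polyhedral cone with nonempty interior, containing no line. We are given a \emph{nilpotent orbit} $(L,S,F,N)$ of weight $m$ on $\sigma$. This consists of a finite-dimensional real space $L$ with a bilinear form $S$, a filtration $F$ of $L_\C$, and commuting nilpotent infinitesimal isometries $N_v$, linear in $v\in V$, with $N_vF^p\subset F^{p-1}$. For some $y_0\in V$, the filtration $e^{N_z}F$ must be a Hodge structure of weight $m$ polarised by $S$ whenever $\operatorname{Im}z\in y_0+\sigma$.

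\medskip
No lattice is given in $V$ or in $L$. Orbits on irrational cones arise, for instance, from Lefschetz modules and their nef cones \cite{Ca,AHL}. The definitions of \cite{E} make sense in this setting (\S1.2), and we prove the following.

\begin{itemize}
\item \emph{Purity} (Theorem 1). The complex $C_0L$ is acyclic. The cohomology of $C_rL$ lies in degree $n$ if $r>0$, and in degree $n-1$ if $r<0$. It is a primitive part of a polarised mixed Hodge structure $\Phi$, which we construct from any real linear form $f$ positive on $\sigma-\{0\}$.
\item \emph{Decomposition} (Theorem 2). The complex $\Gr^{\cW}_r$ is a direct sum of intersection complexes indexed by the faces of $\sigma$. Theorem 3 is the global form, on toroidal embeddings.
\item \emph{Nearby cycles} (Theorems 4 and 5). The weight filtration on the nearby cycles of $f$ is the monodromy filtration. For several functions, $\Phi$ is again a nilpotent orbit, on the cone of the base.
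\end{itemize}

For simplicial cones, the corresponding theorems on perverse sheaves are due to Cattani--Kaplan--Schmid, Kashiwara--Kawai, Kashiwara and Saito \cite{CKS2,KK2,K2,Sa}; see also \cite{ELY}. For rational cones, Saito's theory is available on the toric variety, and $\cW$ is an analogue of Morel's weight truncation \cite{Mo}. For arbitrary cones and constant coefficients there is Karu's hard Lefschetz theorem \cite{Ka}. To our knowledge, arbitrary cones with degenerating coefficients have not been treated. Approximation by rational cones is not available: some face lattices have no rational realisation, and the monodromy filtration of a face can jump when the face moves. Our proof uses neither Saito's theory nor Karu's theorem.

One part of \cite{E} needs correction. There the cohomology of $C_rL$ for $r>0$ is identified with $\Gr^W_{r-n}(L/\sum N_iL)$, using a decomposition of $\Gr^WL$ in terms of the filtrations $W(N_i)$. Both assertions fail for $N_1=N_2\ne0$ in rank two. In \S2.2 we show that this group is in general only a quotient of the cohomology.

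The proof replaces the missing toric variety by a tube domain over the polytope $\sigma\cap\{f=1\}$, and identifies $\Phi$ with a space of harmonic forms on it. The following tools are borrowed.
\begin{itemize}
\item The spectral gap comes from Gromov's argument \cite{G}. It was applied to VHS by Eyssidieux \cite{Ey}; see \cite{Ak} for related vanishing theorems on convex cones.
\item The second $\mathfrak{sl}_2$ acting on invariant forms appears, with constant coefficients, in Leung's work \cite{Le}.
\item The conjugation by an exponential weight is that of Combes and Thomas \cite{CT}.
\item Our coordinates on the polytope resemble Bernig's \cite{Be}, and the local $L^2$ computation follows Zucker \cite{Z2} and Kashiwara--Kawai \cite{KK2}.
\end{itemize}
We treat pure real coefficients only.

\subsection{Preliminaries on nilpotent orbits}

For a face $\tau$ of $\sigma$ we write $\tau^\circ$ for its relative interior, $V_\tau$ for its span, and $\sigma/\tau$ for the image of $\sigma$ in $V/V_\tau$. A \emph{flag} is a chain $\tau_1\subset\dots\subset\tau_n=\sigma$ with $\dim\tau_k=k$. The sign $\asymp$ means mutually bounded. The references state (a) and (b) below for orthants. They apply here after pulling $L$ back to an orthant.

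\paragraph{(a) Weight filtrations \cite{Sc,CK}.}
The monodromy filtration $W^\tau=W(N_v)$, centred at $0$, is independent of $v\in\tau^\circ$. The filtration $F$, with $W^\sigma$ shifted by $m$, is a mixed Hodge structure (MHS) polarised by each $N_v$, $v\in\sigma^\circ$. All the $N_v$ are morphisms of type $(-1,-1)$. For $\tau\subset\rho$, the filtration $W^\rho$ induces on $\Gr^{W^\tau}_kL$ the monodromy filtration, centred at $k$, of the operator induced by $N_v$, $v\in\rho^\circ$.

We record two consequences. First, polarisable orbits of a given weight form a semisimple abelian category, as one sees by taking orthogonal complements. Second, $(L,e^{N_z}F)$ is an orbit on $\tau$ when $\operatorname{Im}z\in y_0+\sigma$. By the primitive decomposition, $\Gr_k^{W^\tau}L$ is therefore a polarisable orbit of weight $m+k$ on $\sigma/\tau$. The $W^\rho$ with $\rho\subset\tau$ filter it by suborbits. An orbit on the zero cone is just a Hodge structure.

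\paragraph{(b) Norm estimates \cite[\S3.4]{K1}, \cite[\S5]{CKS1}.}
For each flag, $L$ has a basis \emph{adapted} to $W^{\tau_1},\dots,W^{\tau_n}$, meaning that each step of each filtration is spanned by basis vectors. Let $w_k(\mu)$ be the $W^{\tau_k}$-weight of a basis vector $\mu$. Fix $v_k\in\tau_k^\circ$ and $\kappa>0$. For $y=\sum y_kv_k$ with $y_k/y_{k+1}\ge\kappa$ and $y_n$ large, the Hodge norm of $e^{iN_y}F$ satisfies
\[
\Big\|\sum c_\mu\mu\Big\|_y^2\asymp\sum|c_\mu|^2\,y_n^{w_n(\mu)}\prod_{k<n}(y_k/y_{k+1})^{w_k(\mu)}.
\]

\paragraph{(c) Split structures \cite[\S6]{Sc}, \cite[\S3]{CKS1}.}
A \emph{split structure} of weight $m$ is a polarised MHS split over $\R$. Explicitly, it is a sum $A=\bigoplus A_j$ of Hodge structures of weights $m+j$, with Hodge components $I^{p,q}$, together with
\begin{itemize}
\item a real $(-1)^m$-symmetric form $S$ pairing $I^{p,q}$ with $I^{m-p,m-q}$ only;
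\item a real infinitesimal isometry $N$ of type $(-1,-1)$.
\end{itemize}
For $j\geq0$ one requires $N^j:A_j\cong A_{-j}$, and $i^{p-q}S(u,N^j\bar u)>0$ for every nonzero $u$ of type $(p,q)$ in $A_j^{\rm pr}=A_j\cap\ker N^{j+1}$.

The standard example is $U=\langle u_+,u_-\rangle$, with types $(1,1)$ and $(0,0)$, $Nu_+=u_-$ and $S(u_+,u_-)=1$. Split structures are stable under tensor and exterior products. Each is an orthogonal sum of pure structures tensored with symmetric powers of $U$. The following facts therefore reduce to a computation in $U$.

The filtration $e^{iN}F$ is a polarised pure Hodge structure. The $I^{p,q}$ are orthogonal for its Hodge metric, and $N$, its adjoint $N^*$ and the grading form an $\mathfrak{sl}_2$-triple. Let $Z$ act by $p-q$ on the Hodge components of $e^{iN}F$, and let $Z_0$ act by $p-q$ on $I^{p,q}$. Then
\begin{equation}\label{Z}
Z=Z_0+i(N-N^*),\qquad Ze^{iN}u=(p-q+j)\,e^{iN}u\quad\text{for }u\in A_j^{\rm pr}\text{ of type }(p,q).
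\end{equation}

\subsection{The weight filtration attached to a cone}

\paragraph{Koszul complexes.}
Let $\Omega L=\Lambda^\bullet V^*\otimes L$, with differential $\delta=\sum\xi_i\wedge N_{v_i}$ for dual bases $(\xi_i)$ and $(v_i)$. Give $V^*$ Hodge type $(1,1)$. Extend $W^\tau$ multiplicatively to $\Omega L$, giving weight $0$ to $\tau^\perp\subset V^*$ and weight $2$ to $V^*/\tau^\perp$. Then $\Omega L$ is a complex of MHS, and each $W^\tau$ is a filtration by subcomplexes of MHS.

Fix $f\in V^*$, positive on $\sigma-\{0\}$, and put $V_0=\ker f$. The relative complex
\[
\Omega_fL=\Omega L/(f\wedge\Omega L)=\Lambda^\bullet V_0^*\otimes L
\]
carries the quotient filtrations.

Given a flag, choose $\xi_1=f,\xi_2,\dots,\xi_n$, with $\xi_i$ vanishing on $\tau_{i-1}$ but not on $\tau_i$. The monomials $\xi_J\otimes\mu$ form an adapted basis of $\Omega L$, with weights $w_k=w_k(\mu)+2|J\cap[1,k]|$. Those with $1\notin J$ give an adapted basis of $\Omega_fL$. Consider the sequence
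\begin{equation}\label{seq}
0\to\Omega_fL(-1)[-1]\xrightarrow{f\wedge}\Omega L\to\Omega_fL\to0,
\end{equation}
in which $f\wedge$ raises all the $w_k$ by $2$. These bases show that it remains exact after taking intersections and graded pieces of the filtrations of a flag.

\paragraph{Complexes indexed by chains.}
Let $\mathcal S(\sigma)$ be the set of chains of nonzero faces that end with $\sigma$, and let $|s|$ be the number of faces in $s$. A \emph{profile} is an integer-valued function $a$ on the nonzero faces. For $E=\Omega L$ or $\Omega_fL$ put
\begin{equation}\label{W}
\cW_aE=\bigoplus_{s\in\mathcal S(\sigma)}\Big(\bigcap_{\tau\in s}W^\tau_{\dim\tau+a(\tau)}E\Big)[\,|s|-n\,].
\end{equation}
This is the total complex for $\delta$ and the alternating sum of the inclusions obtained by deleting a proper face from $s$.

The constant profiles $a=r$ give a finite increasing filtration $\cW_rE$. The chains of proper nonzero faces triangulate a sphere of dimension $n-2$, so $\cW_rE\simeq E$ for large $r$. We put $IC_\sigma L=\cW_{-1}\Omega L$. On the zero cone, $\cW_a\Omega$ is the identity functor.

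\paragraph{The complexes $C_rL$ and $\Psi_jL$.}
Let $C(a)E$ be the complex (\ref{W}) with $E$ replaced by $\Gr^{W^\sigma}_{n+a(\sigma)}E$. Take the profile with $a(\sigma)=r$ and $a(\tau)=r-1$ for $\tau\neq\sigma$, and set
\[
C_rL=C(a)\Omega L,\qquad \Psi_{r+1}L=C(a)\Omega_fL.
\]
For the orthant $\R^K_{\geq0}$, the complexes $\cW_r\Omega L$ and $C_rL$ are those of \cite[(14), (17)]{E}. The terms of $C_rL$ are pure of weight $m+n+r$, and those of $\Psi_jL$ are pure of weight $m+n-1+j$. From (\ref{seq}) we get the exact sequence
\begin{equation}\label{seqC}
0\to\Psi_{r-1}L(-1)[-1]\to C_rL\to\Psi_{r+1}L\to0 .
\end{equation}
We write $\nu:H^k(\Psi_jL)\to H^k(\Psi_{j-2}L)$ for the connecting map, which has type $(-1,-1)$. Its sign is fixed as follows: the differential of a lift of a cocycle $u$ is $f\wedge\nu u$.

\section{Purity and decomposition of the weight filtration}

We prove purity first. The key lemma gives the Hodge theory of a space of harmonic forms, and a computation with elementary complexes identifies this space with the cohomology of the $\Psi_jL$. The local and global decompositions then follow formally.

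\subsection{Purity of $C_rL$}

Since the $N_v$ are morphisms of MHS, passing to $\Gr^{W^\sigma}$ commutes with forming their monodromy filtrations. So $C_rL$ and $\Psi_jL$ do not change if $L$ is replaced by $\Gr^{W^\sigma}L$. We make this replacement throughout \S2.1, and take adapted bases to be homogeneous. Now $(L,N_y)$ is a split structure for every $y\in\sigma^\circ$. Put $l=n-1$.

\paragraph{Harmonic forms on a tube.}
Let $P=\sigma^\circ\cap\{f=1\}$. Choose any lattice $\Gamma\subset V_0$, unrelated to $\sigma$, and put $M=(V_0+iP)/\Gamma$, with coordinate $z=x+iy$. Let $\alpha$ run over linear forms defining the facets of $\sigma$, positive on $\sigma^\circ$. Put
\[
g_y=\sum_\alpha\frac{\alpha^2}{\alpha(y)^2},\qquad
\beta=\sum_\alpha\frac{\alpha(dx)}{\alpha(y)},\qquad
\omega=d\beta=\sum_\alpha\frac{\alpha(dx)\wedge\alpha(dy)}{\alpha(y)^2}.
\]
The metric $g_y(dx)+g_y(dy)$ on $M$ is K\"ahler with form $\omega$, and $\beta$ is bounded. The metric is complete, because $-\sum\log\alpha(y)$ is a proper Lipschitz function.

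By (c), $e^{N_z}F$ is a polarised VHS on $V_0+iP$. A vector $x\in V_0$ acts on it by $(z,u)\mapsto(z+x,e^{N_x}u)$. So the VHS descends to $M$, equivariantly for the compact torus $V_0/\Gamma$.

We use only invariant forms with values in this VHS. They are the forms $e^{N_x}u$, where $u$ is a form on $P$ with values in $\Omega_fL$ and $\xi\in V_0^*$ is read as $\xi(dx)$. In these terms the flat differential is $D=d_y+\delta$. The spaces $I^{p,q}$ of $\Omega_fL$ give a bigrading of the forms, which $D$ preserves.

Let $\cH$ be the space of invariant $L^2$ forms killed by the Laplacian $\Delta=DD^*+D^*D$ of the Hodge metric. Let $\partial$ be the even derivation with $\partial\xi(dx)=\xi(dy)$ and $\partial\xi(dy)=0$. Put
\[
\cN=N_y+\partial,\qquad Q(u,v)=(-1)^{l(l-1)/2}\int_MS(u\wedge v).
\]

\begin{keylemma}
\begin{itemize}
\item[i)] The space $\cH$ is concentrated in degree $l$. For some $c>0$, the spectrum of $T=D+D^*$ contains no $\lambda$ with $0<|\lambda|<2c$.
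\item[ii)] The space $\cH$ is bigraded and stable under $\cN$. Apart from finiteness of dimension, $(\cH,Q,\cN)$ satisfies the axioms of a split structure of weight $m+l$.
\item[iii)] Let $\theta\ge0$ be a Lipschitz function on $(P,g)$. Let $A_\eps$ be the complex of invariant forms $u$ such that $e^{\eps\theta}u$ and $e^{\eps\theta}Du$ are in $L^2$. For small $\eps>0$, the space $\cH\cap A_\eps$ is dense in $\cH$, and its inclusion in $A_\eps$ is a quasi-isomorphism.
\end{itemize}
\end{keylemma}

\begin{proof}
By completeness, $T$ and $\Delta$ are essentially self-adjoint on smooth compactly supported forms, and Stokes' formula holds for $L^2$ forms with $L^2$ differentials. Averaging over the torus gives the same for invariant forms. By Deligne's K\"ahler identities \cite[\S2]{Z1}, $\Delta$ commutes with $\omega\wedge$ and its adjoint. It also preserves the total Hodge type, which is the sum of the type of the form and that of the coefficient.

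i) Let $u$ be smooth and compactly supported, of degree less than $l$. Then $\|u\|\le\|\omega\wedge u\|$. Since $\omega\wedge u=D(\beta\wedge u)+\beta\wedge Du$, we have
\[
\|\omega\wedge u\|^2=\langle\beta\wedge u,D^*(\omega\wedge u)\rangle+\langle\beta\wedge Du,\omega\wedge u\rangle .
\]
The operator $\Delta$ preserves the Lefschetz decomposition, and $\omega\wedge$ is a constant multiple of an isometry on each summand. Hence
\[
\|D^*(\omega\wedge u)\|^2\le\langle\Delta(\omega\wedge u),\omega\wedge u\rangle\le c_1\langle\Delta u,u\rangle .
\]
As $\beta$ is bounded, we obtain $\|u\|^2\le c_2\|u\|\langle\Delta u,u\rangle^{1/2}$. So $\Delta$ has a positive lower bound in degrees below $l$. The Lefschetz isomorphisms carry this bound to degrees above $l$.

In degree $l$, the orthogonal complement of $\cH$ is $\overline{\operatorname{im}D}\oplus\overline{\operatorname{im}D^*}$. By polar decomposition of $D$, the operator $\Delta$ on it is unitarily equivalent to restrictions of $\Delta$ in degrees $l\pm1$. This proves i).

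ii) At the point $iy$, the space of $k$-forms is $L\otimes\Lambda^k(V_0^*\otimes U)$, with $u_+=dx$ and $u_-=dy$. Polarise $V_0^*$ by $g_y$. This is then a split structure of weight $m+k$ with nilpotent operator $\cN$. Its pure Hodge structure $e^{i\cN}F$ is the total Hodge type, because $e^{i\partial}dx=dz$. Its Hodge metric is our metric on forms.

By (c) the bigrading is orthogonal, so $D^*$ preserves it, and $\cH$ is bigraded. The K\"ahler identities show that $\cH$ is stable under $Z$. It is therefore stable under the homogeneous components of $Z$, and by (\ref{Z}) under $\cN$ and $\cN^*$. Thus $\cH=\bigoplus\cH_j$ is a representation of $\mathfrak{sl}_2$ with finitely many weights, and $\cN^j:\cH_j\cong\cH_{-j}$.

A form of top degree contains $l$ factors $dx$, so $Q$ pairs $I^{p,q}$ with $I^{m+l-p,m+l-q}$ only. Moreover $\cN$ is an infinitesimal isometry of $Q$, since $\partial$ kills forms of top degree.

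Let $0\ne u\in\cH_j^{\rm pr}$ have type $(p,q)$, and put $v=e^{i\cN}u\in\cH$. The form $\omega\wedge v$ is harmonic of degree $l+2$, hence zero. By (\ref{Z}), $Zv=(p-q+j)v$. The pointwise Hodge--Riemann relations for primitive forms of middle degree give
\[
0<i^{p-q+j}Q(v,\bar v)=i^{p-q+j}Q(u,e^{-2i\cN}\bar u)=\frac{2^j}{j!}\,i^{p-q}Q(u,\cN^j\bar u).
\]

iii) Put $\theta_k=\min(\theta,k)$. Multiplication by $e^{\pm\eps\theta_k}$ preserves the domain of $T$. For small $\eps$, the operator $e^{\eps\theta_k}Te^{-\eps\theta_k}-T$ has norm at most $c/2$ for all $k$. By i), on the circle $|\zeta|=c$,
\[
\|e^{\eps\theta_k}(\zeta-T)^{-1}e^{-\eps\theta_k}\|\le2/c .
\]
Letting $k\to\infty$, we see that the resolvent is uniformly bounded on $e^{-\eps\theta}L^2$ for such $\zeta$.

Integrate the resolvent over the circle against $d\zeta/2\pi i$ and against $-d\zeta/2\pi i\zeta$. The results are the projection $\Pi$ onto $\cH$, and the inverse of $T$ on $\cH^\perp$ extended by zero. So both preserve $e^{-\eps\theta}L^2$. So does the component $h=D^*\Delta^{-1}$ of degree $-1$ of the latter.

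The identity $1-\Pi=Dh+hD$ now shows that $h$ preserves $A_\eps$, and that $A_\eps$ retracts up to homotopy onto $\cH\cap A_\eps$. This space contains the projections of all compactly supported forms, so it is dense in $\cH$.
\end{proof}

\paragraph{Coordinates on the polytope.}
Choose $b_\tau\in\tau^\circ$ with $f(b_\tau)=1$ for every nonzero face $\tau$. The resulting barycentric subdivision cuts $P$ into \emph{chambers}, one for each flag:
\[
y=\sum c_ib_{\tau_i},\qquad c_i\ge0,\quad c_n>0,\quad\sum c_i=1 .
\]
The linear forms $\xi_i=c_i+\dots+c_n$ are a basis of $V^*$ as in \S1.2. On the chamber put
\[
t_{\tau_k}=t_k=\log(\xi_k/\xi_{k+1})\qquad(k<n),
\]
and put $t_\tau=0$ for the other proper nonzero faces. These functions agree on overlapping chambers. They identify $P$ with the set of families $(t_\tau)$ in $[0,\infty)$ whose support is a chain. We have $\xi_i(y)=\exp(-\sum_{k<i}t_k)$. We now estimate the metrics on a chamber.

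For a facet form $\alpha$, let $j$ be the first index with $\alpha|_{\tau_j}\ne0$. Then $\alpha(y)\asymp\xi_j(y)$, and $\alpha$ is a combination of $\xi_j,\dots,\xi_n$ in which $\xi_j$ occurs. Every $j$ arises from some facet. Since $\xi_1(y)\ge\dots\ge\xi_n(y)$, descending induction on $j$ gives
\[
g_y\asymp\sum\xi_i^2/\xi_i(y)^2 .
\]
It follows that the metric of $P$ is $\asymp\sum dt_k^2$, that $|\xi_i(dx)|\asymp\xi_i(y)$ for $i\ge2$, and that the torus above $y$ has volume $\asymp\exp\sum(n-k)t_k$.

For small $\kappa>0$ there are $v_i\in\tau_i^\circ$ with $b_{\tau_i}=v_i+\kappa(v_1+\dots+v_{i-1})$. Then $y=\sum y_iv_i$, where $y_i=c_i+\kappa(c_{i+1}+\dots+c_n)$ lies between $\kappa\xi_i(y)$ and $\xi_i(y)$. So $y_i/y_{i+1}\geq\kappa$, and (b) applies. The condition that $y_n$ be large can be dropped. Indeed, replacing $y$ by $\lambda y$ has the same effect on both sides of (b) as multiplying $L_k$ by $\lambda^{k/2}$.

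We take $\theta=\sum t_\tau$, which is Lipschitz. Write $u=\sum u_\mu\mu$, where $\mu$ now runs over the adapted monomials of $\Omega_fL$ and the $u_\mu$ are scalar forms on $P$. By these estimates, the contribution of the chamber to $\|e^{\eps\theta}u\|^2$ is mutually bounded with
\begin{equation}\label{norm}
\sum_\mu\int|u_\mu|^2\exp\Big(\sum_{k<n}\lambda_k(\mu)t_k\Big)dt,\qquad
\lambda_k=(w_k-k)-(w_n-n)+2\eps .
\end{equation}
Here $|u_\mu|$ is measured in the Euclidean metric $\sum dt_k^2$.

\paragraph{Reduction to elementary complexes.}
Let $O$ be a Euclidean ball and let $\lambda_1,\dots,\lambda_q$ be nonzero real numbers. The \emph{elementary complex} consists of the forms $u$ on $(R,\infty)^q\times O$ such that $u$ and $du$ are $L^2$ for the weight $\exp\sum\lambda_it_i$.

It is acyclic if some $\lambda_i>0$, and otherwise its cohomology consists of the constants. Indeed, if $\lambda_i>0$, integration in $t_i$ from $\infty$ is a contracting homotopy. If $\lambda_i<0$, integrate in $t_i$ from a point of $(R,R+1)$ and average over that point with a smooth bump function. This is a homotopy onto the complex without the variable $t_i$. Both operators are bounded by Young's inequality, since after absorbing the weight their kernels are $O(e^{-|\lambda_i||t-t'|/2})$. One finishes with the $L^2$ Poincar\'e lemma on $O$.

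\begin{proposition}
For $0<\eps<1/2$ there is an isomorphism $H^*(A_\eps)\cong\bigoplus_jH^*(\Psi_jL)$. It respects real structures and bigradings, and takes $\cN$ to $\nu$.
\end{proposition}

\begin{proof}
Let $E$ be $\Omega_fL$ or $\Omega L$, and let $E_w$ be its part of $W^\sigma$-degree $w$. Formula (\ref{norm}) and the differential $d_y+\delta$ define a complex $A_\eps(E)$ of $E$-valued forms on $P$, with $A_\eps(\Omega_fL)=A_\eps$. A homogeneous linear map of degree $d$ which raises every $W^\tau$ by at most $d$ is bounded for (\ref{norm}). This applies to $\delta$, to $f\wedge$, and to the projections onto the $I^{p,q}$.

Compactify $P$ to a space $B$ by allowing $t_\tau=\infty$. For $s\in\mathcal S(\sigma)$, let $B_s$ be the set where $t_\tau=\infty$ exactly for the proper faces in $s$. It is the open cone on the link of $s-\{\sigma\}$ in the barycentric subdivision of $\partial P$, hence a cell of dimension $n-|s|$. The $B_s$ form a regular cell decomposition of the ball $B$, whose boundary is dual to that subdivision.

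Let $\mathcal A$ be the complex of sheaves on $B$ of forms lying locally in $A_\eps(E)$. It is fine, because smooth functions of the $e^{-t_\tau}$ are Lipschitz on $P$. As $B$ is compact, its global sections are $A_\eps(E)$. Let $\mathcal F$ be the subcomplex of the constant complex $E$ whose stalks on $B_s$ are
\[
\bigoplus_r\ \bigcap_{\tau\in s,\ \tau\ne\sigma}W^\tau_{\dim\tau+r-1}E_{n+r}.
\]

We claim that $\mathcal F\to\mathcal A$ is a quasi-isomorphism. A point of $B_s$ has small neighbourhoods which meet $P$ in sets bi-Lipschitz to $(R,\infty)^{|s|-1}\times O$. The $t_\tau$ with $\tau\notin s$ are bounded there. Any two homogeneous bases adapted to $(W^\tau)_{\tau\in s}$ then give equivalent norms (\ref{norm}), because each vector of one is a combination of vectors of the other with the same degree and no larger weights. So one basis can be used on the whole neighbourhood.

Since $\delta$ is bounded, we may filter by the cohomological degree of $E$ and ignore $\delta$. As $L^2$ complexes are invariant under bi-Lipschitz maps, we are left with one elementary complex for each monomial. No exponent $\lambda_k$ vanishes. For a monomial of $E_{n+r}$ we have $\lambda_k<0$ exactly when $w_k\le k+r-1$. This proves the claim.

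So $H^*(A_\eps(E))$ is computed by the cellular cochain complex of $\mathcal F$. That complex is $\bigoplus\Psi_jL$ for $E=\Omega_fL$, and $\bigoplus C_rL$ for $E=\Omega L$. The identifications respect real structures, bigradings and the maps in (\ref{seq}).

It remains to compute the connecting map. Let $\iota_y=\sum\xi_i(y)\iota_i$ be contraction with $y$ on $\Omega L$, where $\iota_i$ removes $\xi_i$. It is bounded, since removing $\xi_i$ divides the norm of a monomial by $\xi_i(y)$. As $f(y)=1$, the form $\iota_y(f\wedge u)$ lifts $u\in A_\eps(\Omega_fL)$. From $D\iota_y+\iota_yD=N_y+\sum_{i\ge2}\xi_i(dy)\wedge\iota_i$ we obtain
\[
D\,\iota_y(f\wedge u)=f\wedge\cN u+\iota_y(f\wedge Du).
\]
The operator $\cN$ is bounded by (\ref{Z}), so the lift lies in $A_\eps(\Omega L)$. Thus (\ref{seq}) gives an exact sequence of the complexes $A_\eps$, with connecting map $\cN$.
\end{proof}

\paragraph{Main result.}

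\begin{theorem}[Purity]
Assume Hypothesis 1, and let $f$ be any linear form positive on $\sigma-\{0\}$.
\begin{itemize}
\item[i)] The cohomology of $\Psi_jL$ lies in degree $n-1$; call it $\Phi_j$. Then $\Phi=\bigoplus\Phi_j$, with $Q$ and $\nu$, is a polarised MHS of weight $m+n-1$. That is, for $j\geq0$ the map $\nu^j:\Phi_j\to\Phi_{-j}$ is bijective and $Q(\cdot,\nu^j\cdot)$ polarises $\Phi_j^{\rm pr}$.
\item[ii)] The complex $C_0L$ is acyclic.
\item[iii)] For $r>0$, the cohomology $H_r$ of $C_rL$ lies in degree $n$, and the cohomology $H_{-r}$ of $C_{-r}L$ lies in degree $n-1$. They are the polarised Hodge structures
\[
H_r\cong\Phi^{\rm pr}_{r-1}(-1),\qquad H_{-r}\cong\nu^{r-1}\Phi^{\rm pr}_{r-1},
\]
of weights $m+n+r$ and $m+n-r$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\eps$ small. By the proposition and part iii) of the key lemma, $\bigoplus H^*(\Psi_jL)\cong\cH\cap A_\eps$. This space is finite-dimensional and dense in $\cH$, so it equals $\cH$. Parts i) and ii) of the key lemma give i).

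By (\ref{seqC}), the only cohomology of $C_rL$ is the kernel of $\nu:\Phi_{r+1}\to\Phi_{r-1}$, in degree $n-1$, and its cokernel, in degree $n$. The primitive decomposition gives ii) and iii).
\end{proof}

In particular $\dim\Phi_j=(-1)^{n-1}\chi(\Psi_jL)$ is an explicit alternating sum of numbers of adapted monomials. The same holds for $\dim H_r=\dim\Phi_{r-1}-\dim\Phi_{r+1}$, $r>0$, and for the Hodge numbers.

\subsection{Local decomposition}

We return to an arbitrary orbit $L$. Let $\tau$ be a face of dimension $d>0$. For $E=\Omega L$ or $\Omega_fL$, let $E_\tau$ be the corresponding complex on the cone $\tau$, and define $C^\tau(a)E_\tau$, $C^\tau_rL$ and $\Psi_j^\tau L$ accordingly. By (a), these three are complexes of polarisable orbits of a single weight on $\sigma/\tau$.

By Theorem 1 for $\tau$, the complexes $C^\tau_rL$ and $\Psi^\tau_jL$ have at most one cohomology object each. We denote these orbits by $H^\tau_r$ and $\Phi_j^\tau$.

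We apply functors such as $\cW_a\Omega_{\sigma/\tau}$ to complexes of orbits term by term, and take the total complex. By semisimplicity they preserve quasi-isomorphisms.

\begin{theorem}[Decomposition]
Under Hypothesis 1, the complex $\Gr^{\cW}_0\Omega L$ is acyclic. For $r>0$ there are quasi-isomorphisms of complexes of MHS
\begin{align*}
\Gr^{\cW}_r\Omega L&\simeq\bigoplus_{\tau\ne0}IC_{\sigma/\tau}(H^\tau_r)[-\dim\tau],\\
\Gr^{\cW}_{-r}\Omega L&\simeq\bigoplus_{\tau\ne0}IC_{\sigma/\tau}(H^\tau_{-r})[1-\dim\tau].
\end{align*}
\end{theorem}

The proof changes the profile one face at a time.

\begin{lemma}
Let $a$ be a profile, let $r=a(\tau)$, and let $a^-$ be obtained by lowering $a(\tau)$ by one. Put $\bar a(\rho/\tau)=a(\rho)-r$ for $\rho\supsetneq\tau$. Then
\[
\cW_aE/\cW_{a^-}E\cong\cW_{\bar a}\Omega_{\sigma/\tau}\big(C^\tau(a)E_\tau\big).
\]
If $\tau\neq\sigma$, then also $C(a)E/C(a^-)E\cong C(\bar a)\Omega_{\sigma/\tau}\big(C^\tau(a)E_\tau\big)$.
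\end{lemma}

\begin{proof}
Only chains through $\tau$ contribute. They correspond to $\mathcal S(\tau)\times\mathcal S(\sigma/\tau)$, and the shifts in (\ref{W}) add. An adapted basis shows that the term of such a chain is the intersection, in $\Gr^{W^\tau}_{d+r}E$, of the subspaces induced by its other faces. Now
\[
\Gr^{W^\tau}_{d+r}E=\Lambda^\bullet\tau^\perp\otimes\Gr^{W^\tau}_{d+r}E_\tau ,
\]
and its differential is the sum of the Koszul differentials of $\sigma/\tau$ and of $\tau$. For $\rho\subset\tau$, the filtration $W^\rho$ involves only the second factor. For $\rho\supset\tau$, by (a), it is $W^{\rho/\tau}$ shifted by $d+r$. This gives the first formula. Taking the part of top $W^\sigma$-weight gives the second.
\end{proof}

\begin{proof}[Proof of Theorem 2]
\emph{Step 1. If $a\le a'$ take values in $\{r-1,r\}$ and $a(\sigma)=a'(\sigma)=r$, then $C(a)E\to C(a')E$ is a quasi-isomorphism.}

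We use induction on $n$, and may assume that the profiles differ at one proper face $\tau$. By the lemma, the quotient is $C(\bar a)\Omega_{\sigma/\tau}$ applied to a complex of orbits. Here $\bar a$ has values in $\{-1,0\}$ and $\bar a(\sigma/\tau)=0$. By induction and Theorem 1 ii), this functor sends every orbit to an acyclic complex.

\emph{Step 2. If $a\le a'$ take values in $\{-1,0\}$, then $\cW_a\Omega L\to\cW_{a'}\Omega L$ is a quasi-isomorphism.}

Again assume that the profiles differ at one face $\tau$. The complex $C^\tau(a')\Omega_\tau L$ is acyclic, by Step 1 and Theorem 1 ii), so the lemma gives the claim. In particular $\Gr_0^{\cW}\Omega L$ is acyclic.

\emph{Step 3.} Let $a_\tau$ be the profile equal to $r$ at $\tau$ and to $r-1$ elsewhere. The inclusions give a morphism
\begin{equation}\label{dec}
\bigoplus_\tau IC_{\sigma/\tau}\big(C^\tau(a_\tau)E_\tau\big)=\bigoplus_\tau\cW_{a_\tau}E/\cW_{r-1}E\longrightarrow\Gr^{\cW}_rE .
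\end{equation}
Number the faces. Filter the source by partial sums, and filter the target by raising the profile from $r-1$ to $r$ at the faces in the same order. On the graded pieces, (\ref{dec}) becomes the natural map
\[
\cW_{-1}\Omega_{\sigma/\tau}\big(C^\tau(a_\tau)E_\tau\big)\to\cW_{\bar a}\Omega_{\sigma/\tau}\big(C^\tau(a)E_\tau\big)
\]
for some $a$ with $a_\tau\le a\le r$. This is a quasi-isomorphism by Steps 1 and 2. Hence so is (\ref{dec}). For $E=\Omega L$, replacing $C_r^\tau L$ by its cohomology gives the theorem.
\end{proof}

Part i) of the next statement extends the purity theorem of \cite{CKS2,KK2} to all cones.

\begin{corollary}
\begin{itemize}
\item[i)] The group $H^k(IC_\sigma L)$ vanishes for $k\ge n$, and it has weights $\le m+k$ for all $k$.
\item[ii)] For $r>0$ there is a natural surjection $H_r\to\Gr^{W^\sigma}_{r-n}\big(L/\sum_vN_vL\big)(-n)$.
\end{itemize}
\end{corollary}

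\begin{proof}
i) The graded pieces of $\cW_{-1}\Omega L$ are sums of the $IC_{\sigma/\tau}(H^\tau_{-r})[1-d]$ with $r\geq1$, where $H^\tau_{-r}$ has weight $m+d-r$. By induction on $n$, their cohomology in degree $k$ has weights at most $(m+d-r)+(k+1-d)\le m+k$, and it vanishes for $k\geq n$.

ii) Consider the part of $W^\sigma$-weight $n+r$. For $\cW_r\Omega L$ it is quasi-isomorphic to $C_rL$, by Step 1. For $\Gr^{\cW}_{r'}\Omega L$ with $r'>r$, the face $\sigma$ does not contribute to it, and by i) the other faces contribute only in degrees below $n$. So $H_r$ surjects onto $\Gr^{W^\sigma}_{n+r}H^n(\Omega L)$, which is the stated group.
\end{proof}

\noindent\emph{Example.} The map in ii) need not be injective, even for an orthant. Take $n=2$, $L=U$, $N_1=N_2=N$ and $r=1$, with coordinates $x_1,x_2$ on $V$. Then
\[
\Gr^{W^\sigma}_3\Omega L=\big[\langle x_1\otimes u_+,\,x_2\otimes u_+\rangle\to\langle x_1\wedge x_2\otimes u_-\rangle\big],
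\]
and its cohomology has dimension one. Each of the two longer chains contributes the acyclic subcomplex obtained by omitting one of the $x_i\otimes u_+$. So $\dim H_1=1$, whereas $\Gr^W_{-1}(L/NL)=0$.

In this example $W(N_1)=W(N_2)=W(N_1+N_2)$. So the weights of $N_1$ and $N_2$ do not add, contrary to the key lemma of \cite{E}.

\subsection{Global construction on a toroidal embedding}

Here the cones are rational, and the existence of a weight filtration belongs to Saito's theory. We show that it has an explicit model of the kind proposed in \cite{E}, with the fibres given by Theorem 1.

\medskip\noindent\emph{Hypothesis 2.} The inclusion $j:X^*=X-Y\to X$ is a toroidal embedding without self-intersection. Its boundary strata $Y_\tau^*$, with closures $Y_\tau$, are indexed by a finite poset $\Sigma$ of nonzero cones. On $X^*$ we have a real polarised VHS $\cL$ with unipotent local monodromy. Its Hodge filtration extends by subbundles to the canonical extension $\cL_X$, and defines a nilpotent orbit on $\tau$ at each point of $Y_\tau^*$.

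\medskip
Let $E=\Omega_X^\bullet(\log Y)\otimes\cL_X\simeq Rj_*\cL_\C$. As in \S1.2, the bundles $E|_{Y_\tau}$ carry a filtration $W^\tau$, in which the logarithmic forms of $Y_\tau$ have weight $0$. Given a profile $a$ on $\Sigma$, let $K_\tau\subset E$ be the subcomplex of sections whose restriction to $Y_\tau$ lies in $W^\tau_{\dim\tau+a(\tau)}$.

Let $B(\Sigma)\subset[0,\infty]^\Sigma$ be the contractible cubical complex of points whose support is a chain. Define $\cW_a$ as its cellular cochain complex with the following coefficients: on each open cube, take the intersection in $E$ of the $K_\tau$ for which $t_\tau=\infty$.

The $H_r^\tau$ are the fibres of polarisable VHS $\cL_r^\tau$ on $Y_\tau^*$. Below, local systems are complexified, and intermediate extensions are normalised to start in degree $0$.

\begin{theorem}
We have $\cW_r\simeq j_!\cL$ for $r\ll0$, $\cW_r\simeq Rj_*\cL$ for $r\gg0$, and $\cW_{-1}\simeq\cW_0\simeq j_{!*}\cL$. For $r>0$, with $j^\tau:Y_\tau^*\to Y_\tau$,
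\[
\Gr^{\cW}_r\simeq\bigoplus_\tau j^\tau_{!*}\cL^\tau_r[-\dim\tau],\qquad
\Gr^{\cW}_{-r}\simeq\bigoplus_\tau j^\tau_{!*}\cL^\tau_{-r}[1-\dim\tau].
\]
\end{theorem}

\begin{proof}
We first compute the stalk at $x\in Y^*_\sigma$. In a toric chart, an integral $v\in\sigma^\circ$ and the dilations along the stratum define a $\C^*$-action contracting to $x$. Contraction with its Euler field preserves the $K_\tau$. On the part of degree $k$, it is a homotopy from zero to $k-N_v/2\pi i$. This operator is invertible for $k>0$, and the inverses preserve convergence. So we may replace $E_x$ by its part of degree zero, which is $\Omega L_\C$.

Cones that are not faces of $\sigma$ impose no condition at $x$. Forgetting their coordinates is a proper map with contractible fibres onto $B\times[0,\infty]$, so it does not change the cohomology. Neither does restriction to $B\times\{\infty\}$. Thus the stalk of $\cW_a$ is quasi-isomorphic to (\ref{W}). This proves the assertions for large $|r|$.

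The locus $t_\tau=\infty$ is $B(\Sigma_{<\tau})\times B(\Sigma_{>\tau})$. So the lemma of \S2.2 holds with $\Omega_{\sigma/\tau}$ replaced by the logarithmic complex of $Y_\tau$. The coefficients are complexes of polarisable VHS satisfying Hypothesis 2 on $Y_\tau$, and such VHS form a semisimple category. Steps 2 and 3 therefore apply unchanged. They give $\cW_{-1}\simeq\cW_0$, and they give the decompositions with $\cW_{-1}$ on $Y_\tau$ in place of $j^\tau_{!*}$. By induction on $\dim X$ these are the stated decompositions.

After a shift by $\dim X$, the complex $\Gr_r^{\cW}$ is thus perverse for $r>0$ and in perverse degree $-1$ for $r<0$. Let $i:Y\to X$ be the inclusion. We have $i^*\cW_r\simeq0$ for $r\ll0$ and $i^!\cW_r\simeq0$ for $r\gg0$. Hence $i^*\cW_0[\dim X]$ lies in perverse degrees $\le-1$, and $i^!\cW_0[\dim X]$ lies in perverse degrees $\ge1$. These conditions characterise the intermediate extension.
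\end{proof}

\section{Nearby cycles}

We return to Hypothesis 1. When $\sigma$ is rational and $f$ is integral, $\Omega_fL$ is the stalk at the fixed point of the unipotent nearby cycles of the monomial with exponent $f$. In general we take it as the definition of the nearby cycles.

\subsection{The weight filtration is the monodromy filtration}

Put $\cM_j=\cW_{j-1}\Omega_fL$. By (\ref{seq}), it is resolved by the double complex
\[
\cdots\xrightarrow{f\wedge}\cW_{j-3}\Omega L\xrightarrow{f\wedge}\cW_{j-1}\Omega L
\]
used in \cite[(28)]{E}. The logarithm of the monodromy $\nu:\cM_j\to\cM_{j-2}$ is the connecting morphism, in the derived category, of
\[
0\to\cM_{j-2}(-1)[-1]\to\cW_{j-1}\Omega L\to\cM_j\to0 .
\]

\begin{theorem}
There are quasi-isomorphisms
\[
\Gr_j^{\cM}\simeq\bigoplus_{\tau\neq0}IC_{\sigma/\tau}(\Phi_j^\tau)[1-\dim\tau],
\]
under which $\nu$ acts through the maps $\nu:\Phi_j^\tau\to\Phi_{j-2}^\tau$. In particular, $\nu^j:\Gr_j^{\cM}\to\Gr_{-j}^{\cM}$ is an isomorphism in the derived category for all $j\geq0$.
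\end{theorem}

\begin{proof}
Take $E=\Omega_fL$ and $r=j-1$ in (\ref{dec}), and apply Theorem 1 i) to each face. The maps (\ref{dec}) come from inclusions, so they commute with the maps of (\ref{seq}). On the summand indexed by $\tau$, the resulting exact sequence is $IC_{\sigma/\tau}$ applied to the sequence (\ref{seqC}) of $\tau$. This identifies the connecting maps. The last assertion follows from Theorem 1 i).
\end{proof}

\subsection{Several functions}

Let $\pi:V\to V'$ be a linear surjection whose kernel $V_0$ meets $\sigma$ only in $0$. Assume that $\pi$ maps each face of $\sigma$ onto a face of $\sigma'=\pi(\sigma)$. For $v\in\sigma'^\circ$, restrict $L$ to the cone $\sigma_v=\sigma\cap\pi^{-1}(\R_{\ge0}v)$, and define $f$ on this cone by $\pi=f\cdot v$.

The nonzero faces of $\sigma_v$ are the traces of the faces $\tau$ with $\pi(\tau)=\sigma'$. The relative complex is $\Lambda^\bullet V_0^*\otimes L$, and the part of $V_0^*$ of $W^\tau$-weight $0$ is $(V_0\cap V_\tau)^\perp$. So the space $\Phi$ of Theorem 1 does not depend on $v$. Let $\nu_v$ be its monodromy operator.

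\begin{theorem}
The form $Q$ is independent of $v$, and $\nu_v$ is linear in $v$. The data $(\Phi,Q,F,\nu)$ form a nilpotent orbit of weight $m+\dim V_0$ on $\sigma'$.
\end{theorem}

\begin{proof}
Fix $\Gamma\subset V_0$ and write forms in the coordinates $t_\tau$. By (\ref{norm}), the complex $A_\eps$ and its identification with $\bigoplus\Psi_jL$ do not involve $v$ or the points $b_\tau$. The same is true of the integral $Q$, since the orientation is constant by continuity. By Stokes' formula, $Q$ can be computed on any cocycles of $A_\eps$.

Near a given $v$, choose $b_\tau$ to be the value at $v$ of a linear section $V'\to V_\tau$ of $\pi$. For fixed $t$, the point $y=\sum c_ib_{\tau_i}$ is then linear in $v$. Hence the operators $\cN=N_y+\partial$ are linear in $v$, and they commute with one another. So $\nu_v$ is locally linear, hence linear, with commuting values. By Theorem 1 and (c), $e^{\nu_z}F$ is polarised by $Q$ whenever $\operatorname{Im}z\in\sigma'^\circ$.
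\end{proof}

\subsection{Example: constant coefficients}

Take $L=\R$ and $l=n-1$. The complex $\Psi_{2p-l}L$ is built from $\Lambda^pV_0^*$. Encode a monomial $\xi_J$ by $\lambda\in\{\pm1\}^l$, with $\lambda_k=1$ exactly when $n+1-k\in J$. The condition imposed by a face of codimension $k$ becomes $\lambda_1+\dots+\lambda_k>0$.

For $K\subset[1,l]$, let $f_K$ be the number of chains of faces whose set of codimensions is $K$. Let $c_{K,p}$ be the number of $\lambda$ with $p$ plus signs satisfying the above condition for all $k\in K$. Taking Euler characteristics in Theorem 1 gives
\[
\dim\Phi_{2p-l}=\sum_{K\subset[1,l]}(-1)^{p+|K|}f_K\,c_{K,p}.
\]
This is Fine's formula \cite[\S7]{BE} for the toric $h$-number $h_p$ of the polytope polar to $\overline P$. Thus the case $L=\R$ of Theorem 1 already yields Karu's inequalities $h_0\le h_1\le\dots\le h_{\lfloor l/2\rfloor}$ for all convex polytopes.

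For general $L$, the inequalities $(-1)^n\chi(C_rL)\ge0$ for $r>0$ are their analogues with coefficients. They constrain the relative positions of the monodromy filtrations of the faces of $\sigma$.

\end{document}
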